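\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{subsection}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\qq}[1]{\langle #1\rangle}

\begin{document}

\title[The Hodge--Deligne polynomial of a Milnor fibre]{The Hodge--Deligne polynomial
of the Milnor fibre of a hyperplane arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hodge--Deligne polynomial of the Milnor fibre of a hyperplane
arrangement is not determined by the matroid, and we find all specializations of it
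that are.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\mc{A}$ be a finite set of linear hyperplanes in $\C^r$ with intersection $\{0\}$;
this is what we mean by an arrangement. Let $Q$ be the product of linear forms defining
the hyperplanes, each taken once. The Milnor fibre of $\mc{A}$ is the smooth affine
variety $F=\{Q=1\}$, and its Hodge--Deligne polynomial is
$$
E(F;u,v)=\sum_{j,p,q}(-1)^j\dim\bigl(\Gr_F^p\Gr^W_{p+q}H^j_c(F,\C)\bigr)\,u^pv^q .
$$
An invariant of arrangements is called combinatorial if it depends only on the matroid,
or equivalently on the intersection lattice.

The cohomology ring of the complement of $\mc{A}$ is combinatorial by a theorem of Orlik
and Solomon \cite{OT}, and Rybnikov \cite{R} shows that the fundamental group is not.
For the Hodge theory of $F$ there are three positive results. Budur and Saito \cite{BS}
prove that the Hodge spectrum is combinatorial, and hence so is $E(F;u,1)$. The top
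weight cohomology of $F$, which determines $E(F;0,0)$, is combinatorial by Dimca and
Lehrer \cite{DL} and by Kutler and Usatine \cite{KU1}. Finally, it is shown in
\cite{KU1} that the whole polynomial $E(F;u,v)$ is locally constant on the realization
space of a matroid; see \cite{KU2} for the motivic zeta function. Since realization
spaces may be disconnected, this leaves open whether $E(F;u,v)$ is combinatorial.

We answer this question in the negative. Moreover, we prove that the specializations
covered by \cite{BS} and \cite{DL} are the only combinatorial ones.

The starting point is a family of four lines which carries a local system of order four.
Its class in a Grothendieck ring splits into two terms over a double cover of the base
(Section~\ref{sec1},~\ref{sec2}). Three such families can be joined in a cycle in two
ways. The matroid does not see the difference, but the twisted Hodge--Deligne polynomial
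does (Section~\ref{sec3}). A sign around a triangle is also what separates the real line
arrangements of Guerville-Ball\'e and Viu-Sos \cite{GV}. In Section~\ref{sec4} we pass
to Milnor fibres by attaching pencils, a construction that we take from Denham and Suciu
\cite{DS}.

The example can be written down in a few lines. For $\epsilon=\pm1$ put
$$
(b_1,c_1)=(1,2),\qquad (b_2,c_2)=(2,3),\qquad (b_3,c_3)=(3,\epsilon).
$$
On $\C^9$ we use the coordinates $s,t,x_1,x_2,x_3,w_0,\dots,w_3$. We set $f_0=s$ and
$k_0=93$, and for $j=1,2,3$ we set $k_j=5$ and
\begin{align*}
f_j&=t-b_jc_js,\\
g_j&=(x_j-b_jt)(x_j-c_jt)(x_j-b_j^2c_js)(x_j-b_jc_j^2s).
\end{align*}

\begin{thm*}
\begin{itemize}
\item[(i)] The two polynomials
$$
Q_\epsilon=g_1g_2g_3\,\prod_{j=0}^3\Bigl(f_j\prod_{h=1}^{k_j}(w_j-hf_j)\Bigr),
\qquad \epsilon=\pm1,
$$
define arrangements of $124$ hyperplanes in $\C^9$ with the same matroid. Their Milnor
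fibres have different Hodge--Deligne polynomials.
\item[(ii)] Let $(u_0,v_0)\in\C^2$. The number $E(F;u_0,v_0)$ is a combinatorial
invariant of arrangements if and only if $u_0=1$, or $v_0=1$, or $u_0=v_0=0$.
\item[(iii)] For every $N\geq1$ there are $N+1$ arrangements over $\mathbb{Q}$ with the
same matroid whose Milnor fibres have pairwise different Hodge--Deligne polynomials.
\end{itemize}
\end{thm*}

\section{Twisted Hodge--Deligne polynomials}\label{sec1}

\subsection{}\label{defE}
Varieties are complex. By a local system we always mean a local system of
one-dimensional $\C$-vector spaces with finite monodromy. We write $\ii=\sqrt{-1}$.

Let $\mc{L}$ be a local system on $Y$. Choose a finite \'etale abelian cover $Y'\to Y$ on
which $\mc{L}$ becomes trivial. Then $H^j_c(Y,\mc{L})$ is an isotypic component of
$H^j_c(Y',\C)$. It inherits a Hodge and a weight filtration from Deligne's mixed Hodge
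structure \cite{D}, and these do not depend on $Y'$. We set
$$
E(Y,\mc{L})=\sum_{j,p,q}(-1)^j
\dim\bigl(\Gr_F^p\Gr^W_{p+q}H^j_c(Y,\mc{L})\bigr)\,u^pv^q\in\Z[u,v].
$$
This polynomial is additive for a decomposition of $Y$ into a closed subvariety and its
complement, and it is multiplicative for exterior products. Replacing $\mc{L}$ by
$\mc{L}^{-1}$ interchanges $u$ and $v$. The value at $u=v=1$ is the Euler characteristic
of $Y$. If $\pi\colon Y'\to Y$ is an \'etale double cover and $\pi_*\C=\C\oplus\mc{S}$,
then
$$
E(Y',\pi^*\mc{L})=E(Y,\mc{L})+E(Y,\mc{L}\otimes\mc{S}).
$$

\subsection{}\label{ring}
For a variety $T$ let $K(T)$ be the abelian group generated by the isomorphism classes
$[Y,\mc{L}]$ of varieties over $T$ with a local system, subject to the relations
\begin{itemize}
\item[(R1)] $[Y,\mc{L}]=[Z,\mc{L}|_Z]+[Y-Z,\mc{L}|_{Y-Z}]$ for closed $Z\subset Y$,
\item[(R2)] $[Y',\pi^*\mc{L}]=[Y,\mc{L}]+[Y,\mc{L}\otimes\mc{S}]$ for $\pi$ and $\mc{S}$
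as in \ref{defE}.
\end{itemize}
The fibre product over $T$ and the tensor product make $K(T)$ a commutative ring. Base
change is a ring homomorphism, and $E$ induces an additive map $K(T)\to\Z[u,v]$.

\subsection{}
Let $Y$ be smooth and irreducible, and let $f$ be a nonzero rational function whose
divisor is divisible by $4$. On the open set where $f$ is invertible, we pull back along
$f$ the local system on $\C^*$ with monodromy $\ii$. The result has trivial monodromy
around every component of the divisor of $f$, so it extends uniquely to a local system
$\mc{K}(f)$ on $Y$. We have $\mc{K}(fg)\cong\mc{K}(f)\otimes\mc{K}(g)$, and $\mc{K}(f)$
is trivial if $f$ is a constant or a fourth power. For an invertible function $f$ on a
smooth irreducible $T$ we write
$$
\qq{f}:=[T,\mc{K}(f^2)]\in K(T),
$$
so that $\qq{fg}=\qq{f}\qq{g}$ and $\qq{f}^2=1$.

The next lemma is the formula of Chevalley and Weil. We put $\rho(0)=1$, and
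$\rho(\alpha)=\alpha u+(1-\alpha)v$ for $0<\alpha<1$.

\begin{lemma}\label{curve}
Let $B\subset\PP^1$ be finite, and let $\mc{L}$ be a local system on $\PP^1-B$ with
monodromy $\exp(2\pi\ii\alpha_p)$ around $p\in B$, where $0\leq\alpha_p<1$. Then
$$
E(\PP^1-B,\mc{L})=u+v-\sum_{p\in B}\rho(\alpha_p)+\delta\,(1-u)(1-v),
$$
where $\delta=1$ if $\mc{L}$ is trivial and $\delta=0$ otherwise.
\end{lemma}
\begin{proof}
For trivial $\mc{L}$ both sides are equal to $uv+1-\#B$. Let $\mc{L}$ be nontrivial.
Filling in a point with $\alpha_p=0$ adds $1$ to both sides, so we may suppose that all
$\alpha_p$ are nonzero. We choose the coordinate $z$ such that $\infty\notin B$. The
cohomology is then concentrated in degree one and pure of weight one. Its $(1,0)$-part
consists of the forms $h(z)\prod_p(z-p)^{-\alpha_p}dz$, with $h$ a polynomial of degree
at most $\sum_p\alpha_p-2$ \cite[Section~2]{DM}. Thus $h^{1,0}=\sum_p\alpha_p-1$.
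Applying this to $\mc{L}^{-1}$ gives $h^{0,1}=\sum_p(1-\alpha_p)-1$.
\end{proof}

\subsection{}\label{arr}
Let $\mc{A}$ be an arrangement of $n$ hyperplanes in $\C^r$, and let
$M\subset\PP^{r-1}$ be its projective complement. A family $\chi=(\chi_H)_{H\in\mc{A}}$
of roots of unity with product $1$ defines a local system on $M$ with monodromy $\chi_H$
around $H$. We denote its polynomial by $E(M,\chi)$, and by $E(M,\lambda)$ if all
$\chi_H$ are equal to $\lambda$. The map $F\to M$ is a Galois cover with group $\mu_n$,
and the decomposition into eigenspaces gives
\begin{equation}\label{sumF}
E(F)=\sum_{\lambda^n=1}E(M,\lambda).
\end{equation}
We shall use the following known facts.
\begin{itemize}
\item[(C1)] The polynomial $E(M,1)$ is combinatorial. By inclusion and exclusion it is
the reduced characteristic polynomial of the matroid, evaluated at $uv$.
\item[(C2)] For each $\lambda\in\mu_n$ the restriction of $E(M,\lambda)$ to $v=1$ is
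combinatorial. Indeed, the Hodge spectrum of $Q$ records the numbers
$\sum_j(-1)^j\dim\Gr^p_F\tilde H^j(F,\C)_\lambda$ for all $p$ and $\lambda$. It is
combinatorial by \cite[Theorem~1]{BS}, and Poincar\'e duality translates this into the
stated form. By symmetry the restriction to $u=1$ is combinatorial too.
\item[(C3)] The dimensions of the top weight spaces $\Gr^W_{2r-2}H^j(F,\C)$ are
combinatorial \cite{DL}, \cite{KU1}.
\end{itemize}
We also need a standard form of generic vanishing; compare \cite{ESV}.

\begin{lemma}\label{pure}
Suppose that $\prod_{H\in S}\chi_H\neq1$ for every nonempty proper subset $S$ of
$\mc{A}$. Then $E(M,\chi)$ is homogeneous of degree $r-1$.
\end{lemma}
\begin{proof}
Blowing up the intersections of the hyperplanes in order of increasing dimension gives a
compactification $\iota\colon M\to\bar M$ with normal crossing boundary \cite{DP}. Every
boundary component belongs to a nonempty intersection in $\PP^{r-1}$. The monodromy of
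our local system $\mc{L}$ around it is $\prod_{H\in S}\chi_H$, where $S$ is the set of
hyperplanes containing that intersection. This is not $1$, so that
$\iota_!\mc{L}=R\iota_*\mc{L}$ and $H^j_c(M,\mc{L})\to H^j(M,\mc{L})$ is an isomorphism.
Since $M$ is smooth and affine, the left side vanishes for $j<r-1$ and the right side
vanishes for $j>r-1$. For $j=r-1$ the left side has weights $\leq r-1$ and the right
side has weights $\geq r-1$.
\end{proof}

\section{Decomposition of a family of four lines}\label{sec2}

\subsection{}\label{family}
Let $b,c$ be nonzero complex numbers with $b\neq c$, and let $U$ be a nonempty Zariski
open subset of $\C-\{0,b^2,c^2,bc\}$, with coordinate $t$. For $t\in U$ the polynomial
$$
g(x)=(x-bt)(x-ct)(x-b^2c)(x-bc^2)
$$
has four distinct roots. Let $X\subset U\times\PP^1$ be the complement of these four
sections. Since $g$ is monic of degree four, $\mc{K}(g)$ is a local system on $X$, and it
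is trivial on the section $x=\infty$. We set
$$
\xi:=\qq{t-bc}\cdot[X,\mc{K}(g)]\in K(U).
$$

We use the substitution
$$
y=x+\frac{b^2c^2t}{x},\qquad y_1=b(t+c^2),\qquad y_2=c(t+b^2).
$$
This is the classical quadratic substitution which evaluates dihedral hypergeometric
integrals and, over finite fields, Sali\'e sums. We have $(x-bt)(x-bc^2)=x(y-y_1)$ and
$(x-ct)(x-b^2c)=x(y-y_2)$, and therefore
\begin{equation}\label{gy}
g=x^2(y-y_1)(y-y_2).
\end{equation}

\begin{lemma}\label{invol}
We have $\qq{t}\,\xi=\xi$ in $K(U)$.
\end{lemma}
\begin{proof}
The involution $\sigma\colon x\mapsto b^2c^2t/x$ fixes $y$ and permutes the four
sections, so it is an automorphism of $X$ over $U$. By \ref{gy} we have
$\sigma^*g=g\cdot t^2\cdot(bc/x)^4$. Hence
$\sigma^*\mc{K}(g)\cong\mc{K}(g)\otimes\mc{K}(t^2)$.
\end{proof}

\subsection{}\label{cover}
Let $\tilde U=\{z;\ z^2\in U\}$, an \'etale double cover of $U$ via $t=z^2$. We denote
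base change to $\tilde U$ by a tilde. By (R2) we have
\begin{equation}\label{transfer}
E(\tilde\theta)=E\bigl((1+\qq{t})\,\theta\bigr)\qquad\text{for all $\theta\in K(U)$.}
\end{equation}
Let $\eta$ be the coordinate on $\C-\{0,1\}$, and put
$$
J:=\bigl[\tilde U\times(\C-\{0,1\}),\ \mc{K}(\eta(\eta-1))\bigr]\in K(\tilde U).
$$
The exponents at $\eta=0,1,\infty$ are $\frac14,\frac14,\frac12$. Lemma~\ref{curve} and
the K\"unneth formula show that
\begin{equation}\label{EJ}
E(J\theta)=-v\,E(\theta)\qquad\text{for all $\theta\in K(\tilde U)$.}
\end{equation}

\begin{proposition}\label{split}
In $K(\tilde U)$ we have
$$
\tilde\xi=J\cdot\bigl(\qq{(z-b)(z-c)}+\qq{(z+b)(z+c)}\bigr).
$$
\end{proposition}
\begin{proof}
Put $y_0=2bcz$. Then
\begin{equation}\label{diffs}
\begin{split}
y_1\mp y_0&=b(z\mp c)^2,\qquad y_2\mp y_0=c(z\mp b)^2,\\
y_1-y_2&=(b-c)(z^2-bc).
\end{split}
\end{equation}
So $y_1,y_2,y_0,-y_0$ are disjoint sections of $\tilde U\times\PP^1$. Let $Y_\pm$ be the
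complement of the three sections $y_1,y_2,\pm y_0$. It carries the local system
$$
\mc{M}_\pm=\mc{K}\bigl((y-y_1)(y-y_2)(y\mp y_0)^2\bigr).
$$

The function $y$ presents $\tilde X$ as a double cover of $Y_+\cup Y_-$. It is ramified
along the two sections $x=\pm bcz$, which map isomorphically onto $y=\pm y_0$. From
$y\mp y_0=(x\mp bcz)^2/x$ and \ref{gy} we see that $\mc{K}(g)$ is isomorphic to the
pullback of $\mc{M}_\pm$ on the preimage of $Y_\pm$.

Over $Y_+\cap Y_-$ the cover is \'etale with $\mc{S}=\mc{K}((y^2-y_0^2)^2)$, and
$\mc{M}_+\otimes\mc{S}\cong\mc{M}_-$. By (R2) this part of $\tilde X$ has the class
$[Y_+\cap Y_-,\mc{M}_+]+[Y_+\cap Y_-,\mc{M}_-]$. The section $x=-bcz$ has the same class
as the section $y=-y_0$ of $(Y_+,\mc{M}_+)$, and the section $x=bcz$ has the same class
as the section $y=y_0$ of $(Y_-,\mc{M}_-)$. Now (R1) gives
$$
[\tilde X,\mc{K}(g)]=[Y_+,\mc{M}_+]+[Y_-,\mc{M}_-].
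$$

Define $\eta$ by
$$
\frac1{y-y_0}=\frac{1-\eta}{y_1-y_0}+\frac{\eta}{y_2-y_0}.
$$
This identifies $Y_+$ with $\tilde U\times(\C-\{0,1\})$, and
$$
\frac{(y-y_1)(y-y_2)}{(y-y_0)^2}=
\frac{(y_1-y_2)^2}{(y_1-y_0)(y_2-y_0)}\;\eta(\eta-1).
$$
The left side differs by a fourth power from the function defining $\mc{M}_+$. By
\ref{diffs} the fraction on the right is a constant times the square of
$(z^2-bc)/((z-b)(z-c))$. Hence
$$
[Y_+,\mc{M}_+]=J\,\qq{z^2-bc}\,\qq{(z-b)(z-c)}.
$$
The class of $(Y_-,\mc{M}_-)$ is obtained by replacing $z$ with $-z$. It remains to
multiply by $\qq{z^2-bc}$.
\end{proof}

\section{Two realizations of a matroid}\label{sec3}

\subsection{}
Let $b_j,c_j,f_j,g_j$ be as in the introduction, and put $a_j=b_jc_j$. Thus
$(a_1,a_2,a_3)=(2,6,3\epsilon)$. We denote by $\mc{B}_\epsilon$ the arrangement of $16$
hyperplanes
$$
f_0f_1f_2f_3\,g_1g_2g_3=0
$$
in the space $\C^5$ with coordinates $s,t,x_1,x_2,x_3$, and by $M_\epsilon\subset\PP^4$
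its projective complement. We call the four hyperplanes $f_j=0$ vertical. The formulas
give a bijection between $\mc{B}_+$ and $\mc{B}_-$, which we use to identify the index
sets.

\begin{lemma}\label{matroid}
The arrangements $\mc{B}_+$ and $\mc{B}_-$ have the same matroid.
\end{lemma}
\begin{proof}
Number the factors of $g_j$ in the order in which they are written. The difference of
two of them is a nonzero linear form in $s,t$. Its zero $t/s\in\PP^1$ is as follows:
$$
\begin{array}{c|cccccc}
\text{factors}&1,2&3,4&1,3&2,4&1,4&2,3\\ \hline
\text{zero}&0&\infty&a_j&a_j&c_j^2&b_j^2
\end{array}
$$
The forms $f_0,\dots,f_3$ vanish at $\infty,a_1,a_2,a_3$. For a set $S$ of hyperplanes
let $Z(S)\subset\PP^1$ consist of the zeros of the vertical forms in $S$ and the zeros of
the differences of two members of $S$ dividing the same $g_j$. Then
$$
{\rm rank}\,S=\#\{j;\ \text{$S$ contains a factor of $g_j$}\}+\min\{2,\#Z(S)\}.
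$$
The numbers $b_j^2,c_j^2\in\{1,4,9\}$ do not depend on $\epsilon$, and the eight points
$0,\infty,1,4,9,a_1,a_2,a_3$ are distinct for both values of $\epsilon$. So $\#Z(S)$ does
not depend on $\epsilon$.
\end{proof}

\subsection{}\label{defDelta}
For a family $\chi$ as in \ref{arr} we set
$$
\Delta(\chi):=E(M_+,\chi)-E(M_-,\chi).
$$
Let $\psi$ be the family with value $-1$ on the four vertical hyperplanes and value $\ii$
on the twelve others.

\begin{thm}\label{main}
We have
$$
\Delta(\psi)=-v^3(1-u)(1-v),\qquad \Delta(\psi^{-1})=-u^3(1-u)(1-v).
$$
\end{thm}
\begin{proof}
The second formula follows from the first by \ref{defE}. We work in the chart $s=1$,
which contains $M_\epsilon$. There $\psi$ corresponds to the local system
$\mc{K}\bigl(\prod_{j=1}^3g_j\,(t-a_j)^2\bigr)$, and $t$ maps $M_\epsilon$ to
$\C-\{a_1,a_2,a_3\}$.

The fibre over one of the points $0,1,4,9$ is a product of three punctured affine lines,
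and the local system on it is an exterior product. By the table in Lemma~\ref{matroid},
the number of punctures and the local monodromies do not depend on $\epsilon$. By
Lemma~\ref{curve} these fibres do not contribute to $\Delta(\psi)$.

Let $U=\C-\{0,1,4,9,a_1,a_2,a_3\}$, and let $\xi_j\in K(U)$ be the class of \ref{family}
for $(b_j,c_j)$. Removing the section $x_j=\infty$ subtracts $\qq{t-a_j}$ from $\xi_j$.
So the part of $(M_\epsilon,\psi)$ over $U$ has the class
$$
\prod_{j=1}^3\bigl(\xi_j-\qq{t-a_j}\bigr)
=\sum_{I\subset\{1,2,3\}}(-1)^{3-\#I}\,\theta_I,\qquad
\theta_I:=\prod_{j\in I}\xi_j\prod_{j\notin I}\qq{t-a_j}.
$$
By Lemma~\ref{curve} the polynomial $E(\theta_\emptyset)$ does not depend on $\epsilon$.

Let $I\neq\emptyset$. Lemma~\ref{invol} and \ref{transfer} give
$2E(\theta_I)=E(\tilde\theta_I)$. Using Proposition~\ref{split} and \ref{EJ} we get
\begin{equation}\label{thetaI}
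2E(\theta_I)=(-v)^{\#I}\sum_{e\in\{\pm1\}^I}E(\qq{h_e}),
\end{equation}
where
$$
h_e=\prod_{j\in I}(z-e_jb_j)(z-e_jc_j)\prod_{j\notin I}(z^2-a_j).
$$
We evaluate \ref{thetaI} by Lemma~\ref{curve}. The complement of $\tilde U$ in $\PP^1$
consists of the $14$ points $0,\infty,\pm1,\pm2,\pm3,\pm\sqrt{a_j}$. The exponent at such
a point is $\frac12$ if $h_e$ has odd order there, and $0$ otherwise. The orders are as
follows.
\begin{itemize}
\item At $0$ and $\infty$ the order is even.
\item At $\pm\sqrt{a_j}$ the order is odd if and only if $j\notin I$.
\item Let $p\in\{\pm1,\pm2,\pm3\}$. If $p\in\{\pm b_j,\pm c_j\}$ for some $j\in I$, then
changing $e_j$ changes the parity of the order at $p$. So the order is odd for exactly
half of the $e$. If there is no such $j$, the order is zero for all $e$.
\end{itemize}
None of this depends on $\epsilon$. Hence only the terms $\delta\,(1-u)(1-v)$ of
Lemma~\ref{curve} can contribute to $\Delta(\psi)$.

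We have $\delta=1$ if and only if $h_e$ is a square. This requires $I=\{1,2,3\}$, and
then
$$
h_e=(z-e_1)(z-2e_1)\,(z-2e_2)(z-3e_2)\,(z-3e_3)(z-\epsilon e_3).
$$
It is a square if and only if $e_1=e_2=e_3$ and $e_1=\epsilon e_3$. There are two
solutions for $\epsilon=1$ and none for $\epsilon=-1$. By \ref{thetaI} we conclude that
$2\Delta(\psi)=2(-v)^3(1-u)(1-v)$.
\end{proof}

\section{Milnor fibres}\label{sec4}

\subsection{}\label{pencils}
The local system $\psi$ does not occur in \ref{sumF}, because its monodromy is not the
same around all hyperplanes. Following \cite{DS} we repair this by parallel connection
with pencils.

Let $k=(k_H)$ be a family of integers indexed by the $16$ hyperplanes, each of which is
$0$ or at least $2$. Let $f_H$ be the given linear form of $H$. For every $H$ with
$k_H>0$ we introduce a new coordinate $w_H$ and the $k_H$ new hyperplanes
$$
w_H-hf_H=0,\qquad h=1,\dots,k_H.
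$$
Together with the old ones they form an arrangement $\mc{B}_\epsilon(k)$ of
$$
n=\sum_Hm_H,\qquad m_H:=k_H+1,
$$
hyperplanes. We denote its projective complement by $M_\epsilon(k)$ and its Milnor fibre
by $F_\epsilon(k)$.

For a root of unity $\lambda$ and $d\geq2$, let $p_d(\lambda)$ be the polynomial $E$ of
the local system on $\C-\{1,\dots,d\}$ with monodromy $\lambda$ around each of the $d$
points. Its value at $u=v=1$ is $1-d\neq0$. Lemma~\ref{curve} gives
\begin{equation}\label{pd}
\begin{aligned}
p_{4a+1}(\ii)&=-a(u+3v),\\
p_{4a}(\ii)&=-\bigl(a(u+3v)+1-u-v\bigr),\\
p_{2a+1}(-1)&=-a(u+v).
\end{aligned}
\end{equation}

\begin{lemma}\label{product}
The arrangements $\mc{B}_+(k)$ and $\mc{B}_-(k)$ have the same matroid. For
$\lambda\in\mu_n$ and $\lambda^m:=(\lambda^{m_H})_H$ we have
$$
E(M_\epsilon(k),\lambda)=E(M_\epsilon,\lambda^m)\prod_{k_H>0}p_{k_H}(\lambda).
$$
\end{lemma}
\begin{proof}
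Let $S\subset\mc{B}_\epsilon(k)$. Let $S'\subset\mc{B}_\epsilon$ be the set of all $H$
such that $S$ contains $H$, or contains at least two of the new hyperplanes attached to
$H$. The rank of $S$ is the rank of $S'$ plus the number of variables $w_H$ which occur
in $S$. So the first claim follows from Lemma~\ref{matroid}.

The functions $w_H/f_H$ define an isomorphism
$$
M_\epsilon(k)\cong M_\epsilon\times\prod_{k_H>0}\bigl(\C-\{1,\dots,k_H\}\bigr),
$$
and the defining polynomial of $\mc{B}_\epsilon(k)$ is
$\prod_Hf_H^{m_H}\prod_{H,h}(w_H/f_H-h)$. Thus the local system of $\lambda$ is the
exterior product of $\lambda^m$ and the local systems defining the $p_{k_H}(\lambda)$.
\end{proof}

\begin{lemma}\label{generic}
Let $\ell$ be a prime divisor of $n$. Suppose that $\sum_{H\neq H_0}m_H<\ell$ for some
hyperplane $H_0$. Then $\Delta(\lambda^m)=0$ for every $\lambda\in\mu_n$ whose order is
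divisible by $\ell$.
\end{lemma}
\begin{proof}
Let $S$ be a nonempty proper subset of $\mc{B}_\epsilon$. Either $S$ or its complement
does not contain $H_0$, and the sum of the $m_H$ over that set lies strictly between $0$
and $\ell$. Since $\ell$ divides $n$, it follows that $\ell$ does not divide
$\sum_{H\in S}m_H$. So Lemma~\ref{pure} applies, and $\Delta(\lambda^m)$ is homogeneous
of degree $4$.

By (C2) and Lemma~\ref{product} the polynomial
$\Delta(\lambda^m)\prod p_{k_H}(\lambda)$ vanishes on the line $v=1$. The factors
$p_{k_H}(\lambda)$ are nonzero at $(1,1)$, so $\Delta(\lambda^m)$ vanishes on this line.
A homogeneous polynomial with this property is zero.
\end{proof}

\subsection{}\label{three}
We make three choices of $k$. Let $H_1$ be the hyperplane $x_1=t$, and let $k_H=0$ for
the other eleven hyperplanes which are not vertical.
$$
\begin{array}{c|c|c|c|c|c}
&k_H\text{ for }f_0&k_H\text{ for }f_1,f_2,f_3&k_{H_1}&n&\ell\\ \hline
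k^{(1)}&31&5&0&62&31\\
k^{(2)}&93&5&0&124&31\\
k^{(3)}&5&5&112&148&37
\end{array}
$$
We put $D_\nu:=E(F_+(k^{(\nu)}))-E(F_-(k^{(\nu)}))$ and
$$
P:=v^3(u+3v)^4,\qquad P':=u^3(3u+v)^4,\qquad R:=(u+v)^4\Delta(\psi^2).
$$
It will not be necessary to compute $R$.

\begin{proposition}\label{D}
We have
\begin{align*}
D_1&=120\,R,\\
D_2&=368\,R-23\,(1-u)(1-v)(P+P'),\\
D_3&=16\,p_{112}(-1)\,R+(1-u)(1-v)(1-u-v)(P+P')\\
&\qquad+28\,(1-u)(1-v)\bigl((u+3v)P+(3u+v)P'\bigr).
\end{align*}
\end{proposition}
\begin{proof}
By \ref{sumF} and Lemma~\ref{product},
$$
D_\nu=\sum_{\lambda^n=1}\Delta(\lambda^m)\prod_{k_H>0}p_{k_H}(\lambda).
$$
If we omit the largest $m_H$, the remaining ones add up to $30$, $30$ and $35$ in the
three cases. So Lemma~\ref{generic} removes all $\lambda$ of order divisible by $\ell$,
and (C1) removes $\lambda=1$. What remains is $\lambda=-1$ for $\nu=1$, and
$\lambda=-1,\ii,-\ii$ for $\nu=2,3$.

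In all three cases $m_H$ is even for vertical $H$ and odd otherwise. Hence
$(-1)^m=\psi^2$. By \ref{pd} the polynomials $p_5(-1)$, $p_{31}(-1)$, $p_{93}(-1)$ are
$-2$, $-15$, $-46$ times $u+v$. This gives the terms containing $R$.

For $\nu=2,3$ we have $m_H\equiv2\bmod4$ for vertical $H$ and $m_H\equiv1\bmod4$
otherwise. Hence $\ii^m=\psi$. By Theorem~\ref{main} and \ref{pd}, the term for
$\lambda=\ii$ is $-23(1-u)(1-v)P$ if $\nu=2$, and it is
$$
(1-u)(1-v)\,P\cdot\bigl(28(u+3v)+1-u-v\bigr)
$$
if $\nu=3$. The term for $\lambda=-\ii$ is obtained by interchanging $u$ and $v$.
\end{proof}

The arrangement $\mc{B}_\epsilon(k^{(2)})$ is defined by the polynomial $Q_\epsilon$ of
the introduction. Part (i) of the Theorem therefore follows from Lemma~\ref{product} and
the next corollary.

\begin{corollary}\label{cori}
The polynomial $D_2$ is not zero.
\end{corollary}
\begin{proof}
On the line $v=-u$ we have $\partial_vP=144u^6$ and $\partial_vP'=32u^6$. So $(u+v)^2$
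does not divide $P+P'$, nor its product with $(1-u)(1-v)$. But it divides $R$.
\end{proof}

\begin{corollary}\label{corii}
Let $(u_0,v_0)$ be a common zero of $D_1,D_2,D_3$ with $u_0\neq1$ and $v_0\neq1$. Then
$u_0=v_0=0$.
\end{corollary}
\begin{proof}
We evaluate all polynomials at $(u_0,v_0)$. The three formulas of Proposition~\ref{D}
give in turn
$$
R=0,\qquad P+P'=0,\qquad (u_0+3v_0)P+(3u_0+v_0)P'=0.
$$
Hence $(v_0-u_0)P=0$. If $u_0=v_0$ then $P=P'$, so in every case $P=P'=0$. This means
that $v_0(u_0+3v_0)=0$ and $u_0(3u_0+v_0)=0$, and the only solution is $u_0=v_0=0$.
\end{proof}

The next statement is part (iii) of the Theorem.

\begin{corollary}
There is a $\nu\in\{1,2\}$ with the following property. For $0\leq j\leq N$ let $F_j$ be
the Milnor fibre of the direct sum of $j$ copies of $\mc{B}_+(k^{(\nu)})$ and $N-j$
copies of $\mc{B}_-(k^{(\nu)})$. Then the polynomials $E(F_0),\dots,E(F_N)$ are pairwise
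different.
\end{corollary}
\begin{proof}
Put $A_\lambda=E(M_+(k^{(\nu)}),\lambda)$ and $B_\lambda=E(M_-(k^{(\nu)}),\lambda)$. By
(C2) the difference $A_\lambda-B_\lambda$ is divisible by $(1-u)(1-v)$. Let $\gamma_\nu$
be the value of $D_\nu/((1-u)(1-v))$ at $(1,1)$. Proposition~\ref{D} shows that
$\gamma_2=\frac{368}{120}\gamma_1-23\cdot512$. So we can choose $\nu$ with
$\gamma_\nu\neq0$.

At $(1,1)$ all $A_\lambda$ and $B_\lambda$ take the same value $e$, the Euler
characteristic of $M_\pm(k^{(\nu)})$. The projection to the $t$-line in the proof of
Theorem~\ref{main} shows that $M_\pm$ has Euler characteristic
$$
(-6)(-3)^3+(-2)^3+3\cdot(-2)^2(-3)=118.
$$
Hence $e\neq0$ by Lemma~\ref{product}.

Let $F^{(1)},\dots,F^{(N)}$ be the Milnor fibres of the summands, and let
$T\subset(\C^*)^N$ be the torus $\tau_1\cdots\tau_N=1$. The map
$$
T\times F^{(1)}\times\dots\times F^{(N)}\to F_j,\qquad
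(\tau,x)\mapsto(\tau_1x^{(1)},\dots,\tau_Nx^{(N)}),
$$
is a Galois cover with group $T\cap\mu_n^N$. This group acts trivially on $H^*_c(T)$, and
a character of $\mu_n^N$ is trivial on it if and only if its $N$ components are equal.
Therefore
$$
E(F_j)=(uv-1)^{N-1}\sum_{\lambda^n=1}A_\lambda^jB_\lambda^{N-j}.
$$
It follows that $E(F_j)-E(F_0)$ is divisible by $(uv-1)^{N-1}(1-u)(1-v)$, and that the
quotient has the value $je^{N-1}\gamma_\nu$ at $(1,1)$. These values are distinct.
\end{proof}

\section{Comparison with known invariants}

\subsection{}
We complete the proof of part (ii) of the Theorem. If $u_0=1$ or $v_0=1$, then
$E(F;u_0,v_0)$ is combinatorial by (C2) and \ref{sumF}. By Poincar\'e duality
$E(F;0,0)$ is the Euler characteristic of the top weight cohomology, so it is
combinatorial by (C3). At any other point, one of the three pairs of arrangements in
\ref{three} has different values of $E(F;u_0,v_0)$ by Corollary~\ref{corii}.

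\subsection{}
Let $\LL$ be the class of the affine line in the Grothendieck ring of complex varieties.
The Hodge--Deligne polynomial is a homomorphism on this ring which sends $\LL$ to $uv$.
By part (i) the class $[F]$ is not combinatorial, even after inverting $\LL$. By part
(ii) for $(u_0,v_0)=(2,0)$, its residue modulo $\LL$ is not combinatorial either.

In the motivic zeta function of $Q$ at the origin, in the sense of Denef and Loeser
\cite{DeL}, the coefficient of $T^d$ is $\LL^{-rd}$ times the class of
$$
\bigl\{\gamma\in(t\,\C[t]/t^{d+1})^r;\ Q(\gamma)\equiv t^d \bmod t^{d+1}\bigr\}.
$$
For $d=n=\deg Q$ this variety is $F\times\C^{r(n-1)}$. So the Hodge--Deligne
specialization of this zeta function is not combinatorial. In contrast, the motivic Igusa
zeta function, which imposes no condition on the leading coefficient of $Q(\gamma)$, is
combinatorial \cite{KU2}.

\subsection{}
Much of the literature on $F$ concerns $H^1(F)$, where one may reduce to line
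arrangements. Papadima and Suciu \cite{PS} give a combinatorial formula for $b_1(F)$ when
there are only double and triple points. Xie, Yu and Zheng \cite{XYZ} show that the
monodromy eigenvalues on $H^1(F)$ have order at most $5$ if the lines are not concurrent.
Sugawara \cite{S} shows that $b_1$ is not combinatorial in the larger class of
topological line arrangements. Our three pairs have rank $9$ or $10$, and they do not
decide whether $b_1(F)$ is combinatorial for complex arrangements. Nor do they decide
whether $E(F)$ is combinatorial in rank $3$.

\end{document}
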